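\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Xd}{\mathbb X}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\en}{\mathsf e}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

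\title[Lyapunov exponents of mean-field systems]{Lyapunov exponents of mean-field Hamiltonian systems\\in ordered phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest Lyapunov exponent of $N$ Newtonian particles with a smooth mean-field interaction, at canonical or microcanonical equilibrium. For the Hamiltonian mean-field (HMF) model, simulations and theoretical approximations have led to the prediction that this exponent stays positive as $N\uparrow\infty$ in the ordered phase. We disprove this prediction: the exponent tends to zero at every energy. This follows from a general bound, valid in any dimension and across phase transitions, which states that the exponent is asymptotically at most the topological entropy of the one-particle motion in the equilibrium field. The main difficulty comes from rare particles that amplify perturbations enough to compensate for the weakness of the coupling. We control them by estimating lengths of curves in phase space, combining a dimension-free form of Yomdin's lemma with sampling estimates that are uniform in the force field.
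\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $\T^d=(\R/2\pi\mathbb Z)^d$, $d\ge1$, with its normalized Lebesgue measure. Let $W\in C^\infty(\T^d)$ be an even potential and set $K=-\nabla W$. We consider $N$ particles $z_i=(x_i,v_i)\in\Xd:=\T^d\times\R^d$ that obey Newton's equations
\begin{equation}\label{eq:Newton}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^NK(x_i-x_j),\qquad1\le i\le N.
\end{equation}
We write $Z=(z_1,\ldots,z_N)$ and denote the flow by $\Phi^t$. The Hamiltonian is
\[H_N=\frac12\sum_{i=1}^N|v_i|^2+N\Wc\Big(\frac1N\sum_{i=1}^N\delta_{x_i}\Big),\qquad \Wc(\rho):=\frac12\iint W(x-y)\,d\rho(x)d\rho(y).\]
The initial configuration has law $\Pp_N$, which is one of the two equilibrium ensembles:
\begin{enumerate}[---]
\item the canonical measure $\Pp_N\propto e^{-\beta H_N}dZ$, for a fixed $\beta>0$;
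\item the microcanonical measure $\Pp_N\propto\delta(H_N-N\en)\,dZ$, for a fixed $\en>\min\Wc$.
\end{enumerate}
Both are invariant, so the largest Lyapunov exponent
\[\lambda_N(Z):=\lim_{t\uparrow\infty}\frac1t\log\|D\Phi^t(Z)\|\]
exists almost surely. It is nonnegative and bounded uniformly in $N$. We do not assume ergodicity, so $\lambda_N$ is a random variable.

On bounded time intervals, the limit $N\uparrow\infty$ is described by the Vlasov equation~\cite{BH,Dob}. At equilibrium, each particle then moves in a time-independent potential, and for $d=1$ this motion is integrable. This does not determine the behavior of $\lambda_N$, since in its definition the limit $t\uparrow\infty$ is taken first.

The question has been studied mostly for the Hamiltonian mean-field (HMF) model~\cite{AR,CDR},
\begin{equation}\label{eq:HMF}
d=1,\qquad W(x)=1-\cos x.
\end{equation}
This model is spatially homogeneous for $\en\ge\frac34$ and ordered for $0<\en<\frac34$. Latora, Rapisarda and Ruffo~\cite{LRR} observed numerically that $\lambda_N$ decays with $N$ in the homogeneous phase but remains sizable below the transition. Firpo~\cite{Firpo} obtained a nonzero limit in the ordered phase from a geometric approximation; see also~\cite{MR} for further simulations. Ginelli, Takeuchi, Chat\'e, Politi and Torcini~\cite{GTCPT} concluded from large simulations and a heuristic analysis that in the ordered phase $\lambda_N$ has a strictly positive limit, approached with corrections of order $1/\log N$. To our knowledge, whether the limit is positive in this phase has not been decided rigorously.

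The mechanism proposed in~\cite{GTCPT} shows where the difficulty lies. In the ordered phase the one-particle motion is that of a pendulum. Heuristically, a particle whose energy is within $1/N$ of the separatrix amplifies perturbations by a factor $N$, which offsets the factor $1/N$ in~\eqref{eq:Newton}, and a typical configuration contains such particles. They cannot be discarded. Nor can they be treated as independent of the field, since they are sensitive to their own effect on it.

In this work we show that this mechanism does not sustain a positive exponent. We make no attempt to bound the amplification of these particles. Instead we follow a short curve of initial configurations and estimate the length of its image. A particle may stretch a tiny portion of the curve enormously, but the total length that it produces is limited by the entropy of the one-particle flow.

\subsection{Main results}
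The equilibrium states are described by the set $\Mc$ of minimizers, among probability densities on $\T^d$, of
\begin{equation}\label{eq:free}
\mathcal F(\rho):=\int_{\T^d}\rho\log\rho+\Psi(\Wc(\rho)),\qquad
\Psi(w):=\left\{\begin{array}{ll}\beta w&\text{(canonical)},\\-\frac d2\log(\en-w)_+&\text{(microcanonical)};\end{array}\right.
\end{equation}
see e.g.~\cite{MS,CDR}. This set is nonempty and weakly compact. Setting $\beta_\rho:=\Psi'(\Wc(\rho))$, each $\rho\in\Mc$ satisfies $\rho\propto e^{-\beta_\rho W\ast\rho}$, and $\beta_\rho$ stays in a compact subset of $(0,\infty)$. If $M_\beta(v)\propto e^{-\beta|v|^2/2}$ denotes the Maxwellian density, then $f_\rho:=\rho(x)M_{\beta_\rho}(v)$ is a stationary solution of the Vlasov equation. Let $\phi_\rho^t$ be the flow on $\Xd$ of
\[\dot x=v,\qquad\dot v=(K\ast\rho)(x).\]

As $\Xd$ is not compact and $\Mc$ may have several elements, we use a uniform version of the topological entropy of these flows. Let $S(t,\delta)$ be the smallest integer such that, for every $\rho\in\Mc$, every subset of $\Xd$ of diameter at most $1$ can be covered by $S(t,\delta)$ sets $A$ with $\sup_{0\le s\le t}\diam\phi_\rho^s(A)\le\delta$. We define
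\[h:=\lim_{\delta\downarrow0}\limsup_{t\uparrow\infty}\frac1t\log S(t,\delta).\]
Our main result requires no smallness of $W$, and no uniqueness or nondegeneracy of the minimizers.

\begin{theor}[Entropy bound]\label{th:main}
In both ensembles, for all $\e>0$ and $A\ge1$,
\[\Pp_N\big[\lambda_N>h+\e\big]\,\le\,C_{\e,A}N^{-A}.\]
In particular, $\limsup_{N\uparrow\infty}\E[\lambda_N]\le h$.
\end{theor}

In dimension one the entropy vanishes, even in the presence of separatrices. This answers the question above.

\begin{cor}[Vanishing exponents]\label{cor:1d}
Assume that $d=1$, or more generally that $W$ is a sum of functions of one coordinate each. Then $h=0$, hence $\lambda_N\to0$ in probability and in mean. In particular, this holds for the HMF model~\eqref{eq:HMF} at every energy $\en>0$ and at every inverse temperature $\beta>0$.
\end{cor}

\begin{rem}
Since the flow is symplectic, all Lyapunov exponents lie in $[-\lambda_N,\lambda_N]$. Corollary~\ref{cor:1d} therefore also excludes the bands of $O(\log N)$ nonvanishing exponents predicted in~\cite{GTCPT}. Our results are upper bounds only. We obtain no rate for the convergence $\lambda_N\to0$, and we do not know whether the bound in Theorem~\ref{th:main} is attained when $h>0$.
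\end{rem}

\subsection{Estimates on logarithmic times}
Theorem~\ref{th:main} follows by subadditivity from a finite-time estimate. What matters in it is that the power of $N$ does not depend on $k$.

\begin{theor}\label{th:log}
Let $a>h$ and $A,k\ge1$. With probability at least $1-C_{a,A,k}N^{-A}$, we have for all $0\le t\le k\log N$ and all $\xi\in\ker dH_N(Z)$,
\[|D\Phi^t(Z)\xi|_1\,\le\,N^{A+5}e^{at}|\xi|_1,\qquad\text{where }\ |\xi|_1:=\textstyle\sum_i|\xi_i|.\]
\end{theor}

The proof cuts time into cycles whose duration is a small multiple of $\log N$. At the start of a cycle, we split the evolved curve into pieces on which it is smooth, uniformly in $N$. On each piece the force fields form a family of low complexity. A union bound over all such families then allows us to treat the particles as if they were sampled independently of the field, up to $N^\e$ exceptions. The length produced by each exceptional particle is controlled by the entropy, and the collective response during the cycle is controlled by the linear stability of $f_\rho$. Apart from the growth $e^{at}$, each cycle thus costs only a small power of $N$.

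The link between length growth and entropy, and the reparametrization method behind it, are due to Yomdin~\cite{Yomdin}; see also~\cite{Gromov,Koz}, and~\cite{Burguet} for reparametrizations of curves. That fluctuations of the one-particle expansion govern the largest exponent of a globally coupled system was argued heuristically in~\cite{TCGPT,GTCPT}. Our stability estimate uses the classical conserved quadratic form of the linearized Vlasov equation~\cite{KO}.

\subsection*{Notation}
\begin{enumerate}[---]
\item Constants $C\ge1$ may depend on $d$, $W$, the ensemble, and the rates $a_0,a$ fixed in Section~\ref{sec:test}. Further dependences are shown by subscripts. The number $N$ is taken large after all other parameters.
\smallskip\item An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-A})$ for every $A$.
\smallskip\item Curves and flows are lifted to $\R^{2d}$ or $(\R^{2d})^N$ when convenient. We set $|Z|_\infty=\max_i|z_i|$ and $L:=1+2\|\nabla K\|_{L^\infty}$. The vector field in~\eqref{eq:Newton} is $L$-Lipschitz for both $|\cdot|_1$ and $|\cdot|_\infty$. For $|\cdot|_\infty$, each of its higher derivatives is bounded uniformly in $N$.
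\smallskip\item For a force field $E(t,x)$, we denote by $\phi_E^{t,s}$ the flow of $\dot x=v$, $\dot v=E(t,x)$ from time $s$ to time $t$.
\smallskip\item For an initial configuration $Z$, we write $z_i(t)$ for the trajectories, $\mu_Z(t)=\frac1N\sum_i\delta_{z_i(t)}$ for the empirical measure, $E_Z(t,x)=\frac1N\sum_iK(x-x_i(t))$ for the field, and $\phi_Z:=\phi_{E_Z}$. Thus $z_i(t)=\phi_Z^{t,s}(z_i(s))$. The derivative $D\phi_Z^{t,s}$ is always taken with the field held fixed.
\smallskip\item $\dBL$ is the bounded-Lipschitz distance between probability measures on $\Xd$.
\end{enumerate}

\section{Tools for length estimates}
For an integer $r\ge2$ and a smooth curve $\gamma$ from a compact interval $I$ to a normed space, we set
\[[\gamma]_{r,I}:=\max_{1\le j\le r}|I|^j\sup_I|\gamma^{(j)}|.\]
This quantity bounds the length of $\gamma$ and is invariant under affine reparametrization. For $J\subset I$, it satisfies $[\gamma]_{r,J}\le\frac{|J|}{|I|}[\gamma]_{r,I}$. We need Yomdin's lemma for curves with constants that do not depend on the dimension or on the norm, so we include a proof.

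\begin{lem}[Dimension-free reparametrization]\label{lem:Yomdin}
Let $\psi^{t,s}$ be the flow of a vector field $b$ on a finite-dimensional normed space. Assume that $b$ is smooth in space and piecewise continuous in time, with $\|Db\|\le L$ and $\|D^jb\|\le L'$ for $2\le j\le r$. There is $\delta\in(0,1)$, depending only on $r,L,L'$, with the following property. If $[\gamma]_{r,I}\le1$ and if $A\subset I$ satisfies
\[\diam\psi^{s,0}(\gamma(A))\le\delta\qquad\text{for all $0\le s\le t$},\]
then $A$ is covered by at most $2\delta^{-1}e^{2Lt/r}$ intervals $J\subset I$ such that $[\psi^{s,0}\circ\gamma]_{r,J}\le1$ for all $0\le s\le t$.
\end{lem}

\begin{proof}
In this proof, constants $c_r$ depend only on $r$.

\medskip\noindent
{\bf Step~1:} Proof that, if $|I|^r\sup_I|g^{(r)}|\le\Lambda\delta$ with $\Lambda\ge1$ and if $\diam g(A)\le\delta$, then $A$ is covered by $c_r\Lambda^{1/r}$ intervals $J\subset I$ with $[g]_{r,J}\le\delta$.

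Cut $I$ into $\lceil\Lambda^{1/r}\rceil$ equal intervals, and let $I'$ be one of them that contains a point $\sigma_0\in A$. Write $g=g(\sigma_0)+P+R$, where $P$ is the Taylor polynomial of degree $r-1$ of $g-g(\sigma_0)$ at $\sigma_0$. Then $\sup_{I'}|R|\le\delta$ and $[R]_{r,I'}\le\delta$. In particular $|P|\le2\delta$ on $A\cap I'$.

The values of $P$ span a space of dimension at most $r$. By John's theorem, this space has a Euclidean norm with $|y|\le|y|_*\le\sqrt r|y|$. The set
\[\{\sigma\in I':|P(\sigma)|_*^2\le4r\delta^2\}\]
contains $A\cap I'$. It is a sublevel set of a scalar polynomial of degree less than $2r$, hence a union of at most $2r$ intervals $J'$. On each of them, Markov's polynomial inequality, applied to the composition of $P$ with unit linear forms, gives $[P]_{r,J'}\le c_r\delta$. Cutting $J'$ into $\lceil c_r+1\rceil$ equal parts proves the claim.

\medskip\noindent
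{\bf Step~2:} Iteration.

Let $n\ge1$ and $0\le\tau\le n$. The map $\psi^{s+\tau,s}$ is $e^{Ln}$-Lipschitz, and its derivatives of orders $2,\ldots,r$ are bounded in terms of $n,r,L,L'$. By the chain rule, if $\delta$ is small enough in terms of these four parameters,
\begin{equation}\label{eq:chain}
[g]_{r,J}\le\delta\quad\Longrightarrow\quad[\psi^{s+\tau,s}\circ g]_{r,J}\le2e^{Ln}\delta\le1.
\end{equation}
Choose $n$ such that $c_r(2e^{Ln})^{1/r}\le e^{2Ln/r}$, and then choose $\delta$. Cut $I$ into $\lceil\delta^{-1}\rceil$ equal intervals, on which $[\gamma]_{r,J}\le\delta$. At each of the times $n,2n,\ldots\le t$, apply Step~1 with $\Lambda=2e^{Ln}$ to every current interval. This restores the bound $\delta$ and multiplies the number of intervals by at most $e^{2Ln/r}$. The other times are covered by~\eqref{eq:chain}.
\end{proof}

\section{Test particles near equilibrium}\label{sec:test}
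Theorem~\ref{th:log} is trivial for $a\ge L$. Until the end of its proof, we fix rates $h<a_0<a<L$. For an integer $k\ge1$, we set
\begin{equation}\label{eq:uT}
u:=\Big\lfloor\frac{\log N}{4L}\Big\rfloor,\qquad T:=ku,\qquad\text{so that }\ e^{Lu}\le N^{\frac14}.
\end{equation}
As $k$ is arbitrary, it suffices to prove the theorem on $[0,T]$.

\subsection{Equilibrium ensembles}
Both ensembles are invariant under every smooth flow that preserves $H_N$ and Lebesgue measure. For the microcanonical measure, this is because it is the weak limit of normalized Lebesgue measures on thin energy shells. Apart from invariance, we only use the following properties.

\begin{lem}\label{lem:eq}
There are a constant $C$ and a Maxwellian measure $dm=M_{\beta_0}(v)\,dxdv$ such that the following hold.
\begin{enumerate}[(i)]
\item For every $\kappa>0$, w.o.p.,
\[\max_i|v_i|\le\tfrac12\log N,\qquad\min_{\rho\in\Mc}\dBL(\mu_Z(0),f_\rho)\le\kappa.\]
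\item Let $\e,B>0$. Consider a deterministic class of $N^B$-Lipschitz functions $g:\Xd\to[0,1]$ that is covered by $\exp(N^\e)$ sets of diameter at most $N^{-1}$ in $L^\infty$. Then w.o.p.\ every $g$ in the class satisfies
\[\sum_{i=1}^Ng(z_i)\,\le\,C\Big(N\int g\,dm+N^\e\Big).\]
The bound on the exceptional probability is uniform over such classes.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Wc_N=\Wc(\frac1N\sum_i\delta_{x_i})$. In both ensembles we can represent the velocities as $v_i=\theta w_i$, where the $w_i$ are independent standard Gaussian vectors, independent of the positions. In the canonical case, the positions have density proportional to $e^{-\beta N\Wc_N}$ and $\theta^2=\beta^{-1}$. In the microcanonical case, their density is proportional to $(\en-\Wc_N)_+^{dN/2-1}$ and $\theta^2=2N(\en-\Wc_N)_+/\sum_i|w_i|^2$.

In the second case, replace $(\en-\Wc_N)_+$ in the density by $\max(\en-\Wc_N,c)$, where $c>0$ satisfies $-\frac d2\log c>\min\mathcal F$. The corresponding change of $\Psi$ makes it Lipschitz and does not change the minimizers of~\eqref{eq:free}. By Sanov's theorem and Varadhan's lemma~\cite{DZ}, the event $\en-\Wc_N\le c$ is exponentially unlikely under the modified law. The original weight is at most the modified one, and they agree outside this event. The two laws are therefore exponentially close in total variation, and we may work with the modified one.

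By the same two theorems, the empirical measure of the $(x_i,w_i)$ lies in any given neighborhood of $\{\rho\otimes M_1:\rho\in\Mc\}$, up to an exponentially small probability. Moreover, $\frac1N\sum_i|w_i|^2$ concentrates exponentially at $d$. Hence $\theta^2$ is close to the corresponding value $\beta_\rho^{-1}$. Together with the Gaussian tail bound, this proves~(i). It also shows that w.o.p.\ $\theta$ lies in a fixed interval $[\theta_0,\theta_1]\subset(0,\infty)$.

For~(ii), set $\beta_0=\theta_1^{-2}$. Moving one particle changes $\Wc_N$ by $O(N^{-1})$, so the conditional density of one position given the others is bounded. For a deterministic $\theta'\in[\theta_0,\theta_1]$, the law of $(x_i,\theta'w_i)$ given the variables with smaller index is thus at most $Cm$. Since $e^g\le1+2g$, we get
\[\E\Big[\exp\sum_ig(x_i,\theta'w_i)\Big]\le\exp\Big(CN\int g\,dm\Big).\]
The sum therefore exceeds $CN\int g\,dm+2N^\e$ with probability at most $\exp(-2N^\e)$. Take a union bound over one function from each covering set and over $\theta'$ in a grid of mesh $N^{-B-2}$. As $|w_i|\le N$ w.o.p., passing to a general $g$ and to the true value of $\theta$ changes both sides by $O(1)$.
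\end{proof}

We also recall the stability estimate for the Vlasov equation with a smooth kernel~\cite{BH,Dob}. As $\mu_Z$ and $f_\rho$ are both weak solutions, we have for all times $s,t$,
\begin{equation}\label{eq:Dob}
\dBL(\mu_Z(s),f_\rho)+\|E_Z(s)-K\ast\rho\|_{C^1}\,\le\,Ce^{C|t-s|}\dBL(\mu_Z(t),f_\rho).
\end{equation}

\subsection{Length growth in nearly steady fields}
The field may drift along $\Mc$, as does the phase of the magnetization in the HMF model. The following notion allows for this.

\begin{defin}
Let $E(t)=K\ast\nu(t)$ be a piecewise continuous field on a time interval, where each $\nu(t)$ is a probability measure. We call $E$ \emph{$\eta$-steady} if for each $t$ there is $\rho\in\Mc$ such that $\|E(s)-K\ast\rho\|_{L^\infty}\le\eta$ for all $s$ in the interval with $|s-t|\le\eta^{-1}$.
\end{defin}

\begin{lem}\label{lem:test}
There are $r_0\ge2$, $\eta>0$ and $C_1\ge1$ such that, for every $\eta$-steady field $E$, all times $s\le t$, and every curve $\gamma$ in $\Xd$ with $[\gamma]_{r_0,I}\le1$,
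\begin{equation}\label{eq:length}
\operatorname{length}(\phi_E^{t,s}\circ\gamma)\,\le\,C_1e^{a_0(t-s)}.
\end{equation}
Moreover, for all $s_0\le s\le t$,
\begin{equation}\label{eq:moment}
\int\big\|D\phi_E^{t,s}(\phi_E^{s,s_0}(z))\big\|\,dm(z)\,\le\,C(1+s-s_0)^de^{a_0(t-s)}.
\end{equation}
\end{lem}

\begin{proof}
Choose $a'\in(h,a_0)$ and $r_0$ with $a'+2L/r_0\le a_0$. The spatial derivatives of $E$ are bounded by those of $K$, so Lemma~\ref{lem:Yomdin} provides a $\delta$ that does not depend on $E$. Choose $n\ge1$ with $S(n,\delta/2)\le e^{a'n}$, and then $\eta$ with $4\eta ne^{Ln}\le\delta$.

On a time interval of length $n$, the trajectories of $E$ stay within $\eta ne^{Ln}\le\delta/4$ of those of some $\phi_\rho$. Any set of diameter at most $1$ thus splits into at most $e^{a'n}$ subsets whose images have diameter at most $\delta$ throughout this interval. By continuity in time, the same holds for the lifted flow. Repeating this on successive intervals, we split $\gamma(I)$ into at most $e^{a'(t-s+n)}$ subsets whose images have diameter at most $\delta$ on all of $[s,t]$. Apply Lemma~\ref{lem:Yomdin} to each of them. Each resulting interval contributes at most $1$ to the length, which proves~\eqref{eq:length}.

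Applying~\eqref{eq:length} to unit segments parallel to the axes, Fubini's theorem yields $\int_Q\|D\phi_E^{t,s}\|\le Ce^{a_0(t-s)}$ for every unit cube $Q$. The map $\phi_E^{s,s_0}$ preserves volume and changes velocities by at most $C(s-s_0)$. The image of $m$ under this map therefore has density at most $C\exp(-\frac{\beta_0}2(|v|-C(s-s_0))_+^2)$. Summing over cubes gives~\eqref{eq:moment}.
\end{proof}

\subsection{Sampling estimates uniform in the field}
Let $\Vc:=\{Z:\max_i|v_i|\le\log N\}$. Given $r\ge r_0$, let $\Hc_r$ be the class of all functions on $\Xd$ of the following two types, where $0\le s\le t\le T$ are integers:
\begin{enumerate}[---]
\item the function $z\mapsto\|D\phi_Y^{t,s}(z)\|$, for any $Y\in\Vc$;
\item the function
\begin{equation}\label{eq:ell}
\ell_\gamma^{t,s}(z):=\int_0^1\Big|\partial_\sigma\Big(\phi_{\gamma(0)}^{t,s}\circ\phi_{\gamma(\sigma)}^{s,0}(z)\Big)\Big|\,d\sigma,
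\end{equation}
for any curve $\gamma:[0,1]\to\Vc$ such that $[\Phi^\tau\circ\gamma]_{r,[0,1]}\le1$ for all $0\le\tau\le s$.
\end{enumerate}
Here and below, $[\,\cdot\,]_{r,I}$ refers to the norm $|\cdot|_\infty$ for curves of configurations. The class $\Hc_r$ is deterministic. Since the next estimate holds for all its elements at once, it can be applied to elements that depend on the sample.

\begin{lem}\label{lem:sample}
Given $k$ and $\e>0$, the following holds for all large enough $r$. W.o.p., for all $g\in\Hc_r$, all $1\le\Lambda\le N$ and all integers $0\le\tau\le T$,
\begin{equation}\label{eq:sample}
\sum_{i=1}^N\min\big(g(z_i(\tau)),\Lambda\big)\,\le\,C\Big(N\int g\,dm+N^\e\Lambda\Big).
\end{equation}
\end{lem}

\begin{proof}
For $\gamma$ as in~\eqref{eq:ell}, consider the family of fields
\begin{equation}\label{eq:family}
(\sigma,\tau,x)\mapsto E_{\gamma(\sigma)}(\tau,x)\qquad\text{on $[0,1]\times[0,s]\times\T^d$}.
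\end{equation}
The derivatives $\nabla_xE$, $\nabla_x^2E$, $\partial_\sigma E$ and $\nabla_x\partial_\sigma E$ are bounded by $C$. Gr\"onwall's inequality for the trajectories and their variational equations then shows that the functions of $\Hc_r$ are $Ce^{CT}$-Lipschitz in $z$. For fixed $s,t$, it also shows that they change by at most $Ce^{CT}\vartheta$ in $L^\infty$ if the fields that define them change by $\vartheta$ in $C^1$. These fields are $E_Y$ for the first type, and $E_{\gamma(0)}$ together with~\eqref{eq:family} for the second. We have $Ce^{CT}\le N^B$, where $B$ depends on $k$ but not on $r$.

Next, we count the fields. Along trajectories that start in $\Vc$, velocities are at most $C_k\log N$ up to time $T$. The map $(x,Z)\mapsto\frac1N\sum_iK(x-x_i)$ has derivatives of all orders bounded uniformly in $N$ for $|\cdot|_\infty$, and a time derivative amounts to differentiating it along the vector field~\eqref{eq:Newton}. By the chain rule and the assumption on $\gamma$, all derivatives of order at most $r$ of~\eqref{eq:family} are therefore bounded by $C_{k,r}(\log N)^r$. The same holds for $E_Y$ and $E_{\gamma(0)}$ on $[0,T]\times\T^d$. After rescaling time to $[0,1]$, all these $C^r$ norms are at most $N$.

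By~\cite{KT}, the ball of radius $R$ in $C^r([0,1]^n)$ is covered by $\exp(C_{n,r}(R/\vartheta)^{n/(r-1)})$ sets of diameter $\vartheta\le R$ in $C^1$. We use this with $n\le d+2$, $R=N$ and $\vartheta=N^{-B-1}$. For $r$ large enough, it follows that $\Hc_r$ is covered by $\exp(N^\e)$ sets of diameter at most $N^{-1}$ in $L^\infty$.

It remains to apply Lemma~\ref{lem:eq}(ii) to the functions $\min(g/\Lambda,1)$, for each dyadic $\Lambda\le2N$, and to each configuration $\Phi^\tau(Z)$, which has law $\Pp_N$.
\end{proof}

\subsection{Good configurations}
Given $\kappa>0$ and $C_2\ge1$, we call $Z$ \emph{good} if
\begin{align}
\max_i|v_i|&\le\log N,\label{eq:G1}\\
\min_{\rho\in\Mc}\dBL(\mu_Z(t),f_\rho)&\le\kappa&&\text{for $0\le t\le T$},\label{eq:G2}\\
\frac1N\sum_{i=1}^N\|D\phi_Z^{t,s}(z_i(s))\|&\le C_2e^{a_0(t-s)}&&\text{for $0\le s\le t\le T$ with $t-s\le u$}.\label{eq:G3}
\end{align}
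We always take $\kappa$ so small that~\eqref{eq:G2} has two consequences. First, $E_Z$ is $\frac\eta2$-steady on $[0,T]$, with $\eta$ as in Lemma~\ref{lem:test}; this is possible by~\eqref{eq:Dob}. Second, $\max_i|v_i|\ge C^{-1}$.

\begin{lem}\label{lem:good}
There is $C_2$, independent of $\kappa$ and $k$, and there is $B=B(k)$, such that w.o.p.\ every configuration $Y$ with $|Y-Z|_\infty\le N^{-B}$ is good.
\end{lem}

\begin{proof}
The left-hand sides of~\eqref{eq:G1}--\eqref{eq:G3} are $Ce^{CT}$-Lipschitz functions of $Z$. It is thus enough to prove that w.o.p.\ $Z$ satisfies these bounds with the right-hand sides halved. For~\eqref{eq:G1}, this is Lemma~\ref{lem:eq}(i). For~\eqref{eq:G2}, apply the same lemma at integer times with a smaller tolerance, and use~\eqref{eq:Dob} in between.

For~\eqref{eq:G3} with integer $s,t$, apply Lemma~\ref{lem:sample} with $\e=\frac12$, $\tau=s$ and $\Lambda=N^{1/4}$ to $g=\|D\phi_Z^{t,s}\|$. By~\eqref{eq:uT}, the truncation has no effect. Using~\eqref{eq:moment}, the left-hand side of~\eqref{eq:G3} is at most $Ce^{a_0(t-s)}+CN^{-1/4}$. Passing to real $s,t$ costs a factor $e^{2L}$.
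\end{proof}

\section{Collective response}
In this section we show that, during one cycle, the feedback through the mean field changes the size of a tangent vector only by a constant factor, in a norm with weight $e^{-at}$.

We begin with the limiting problem. Let $X_\rho^t$ be the position component of $\phi_\rho^t$. For $F\in C^1(\T^d;\R^d)$, define
\[R_\rho(t)F(y):=\int_\Xd F(x)\cdot\nabla_v\big[K(y-X_\rho^t(z))\big]f_\rho(z)\,dz
=\beta_\rho\int_\Xd K(y-X^t_\rho(z))\,v\cdot F(x)\,f_\rho(z)\,dz.\]
The second expression shows that $R_\rho(t)$ is bounded on $C^1$, uniformly in $t$ and $\rho$. In the rest of this section, $\|\cdot\|$ applied to a field denotes its $C^1$ norm.

\begin{lem}[Linear stability]\label{lem:lin}
Let $\rho\in\Mc$, and let $F,b$ be continuous in time with values in $C^1(\T^d;\R^d)$. If $F(t)=b(t)+\int_0^tR_\rho(t-s)F(s)\,ds$, then
\[\|F(t)\|\,\le\,\|b(t)\|+C\int_0^t(t-s)\|b(s)\|\,ds.\]
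\end{lem}

\begin{proof}
Write $f=f_\rho$ and $\beta=\beta_\rho$. Let $g$ solve
\[\partial_tg+v\cdot\nabla_xg+(K\ast\rho)\cdot\nabla_vg=\beta\,v\cdot F,\qquad g|_{t=0}=0,\]
and set $n=\int gf\,dv$ and $j=\int vgf\,dv$. Then $\partial_tn+\operatorname{div}j=0$. By Duhamel's formula and the invariance of $f$ under $\phi_\rho^t$, the equation for $F$ reads $F=b+K\ast n$. The transport operator is antisymmetric in $L^2(f)$, so the quadratic form
\[Q:=\int g^2f+\beta\int(W\ast n)\,n\]
satisfies
\begin{equation}\label{eq:Q}
\tfrac12\dot Q=\beta\int j\cdot F-\beta\int j\cdot(K\ast n)=\beta\int j\cdot b.
\end{equation}

We next bound $Q$ from below. The source $v\cdot F$ is odd in $v$, so $g$ stays orthogonal in $L^2(f)$ to the conserved functions $1$ and $\frac12|v|^2+W\ast\rho$. Hence $\int n=0$. Moreover, setting $q:=\frac12|v|^2-\frac d{2\beta}$, we have $\int gqf=-\int(W\ast\rho)n$ and $\int q^2f=\frac d{2\beta^2}$. Project $g$ on three orthogonal subspaces: the functions of $x$, the functions that are linear in $v$, and the multiples of $q$. This gives
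\[\int g^2f\,\ge\,\int\frac{n^2}\rho+\beta\int\frac{|j|^2}\rho+\frac{2\beta^2}d\Big(\int(W\ast\rho)n\Big)^2.\]
On the other hand, $\rho$ minimizes~\eqref{eq:free}, and $\Psi''(\Wc(\rho))$ equals $0$ or $2\beta^2/d$. Nonnegativity of the second variation thus yields
\[\int\frac{n^2}\rho+\beta\int(W\ast n)\,n+\frac{2\beta^2}d\Big(\int(W\ast\rho)n\Big)^2\ge0.\]
Consequently, $Q\ge\beta\int|j|^2/\rho\ge\beta\|j\|_{L^1}^2$. Inserting this in~\eqref{eq:Q}, we find $\|j(t)\|_{L^1}\le\int_0^t\|b\|$. Finally, the continuity equation gives $\|K\ast n(t)\|\le C\int_0^t\|j\|_{L^1}$, and the conclusion follows.
\end{proof}

We turn to the particle system. Let $\xi(t)=D\Phi^t(Z)\xi(0)$, with components $\xi_i=(\xi_i^x,\xi_i^v)$. The corresponding variation of the field is
\begin{equation}\label{eq:F}
F(t,y):=-\frac1N\sum_{i=1}^N\nabla K(y-x_i(t))\,\xi_i^x(t),\qquad\|F(t)\|\le CN^{-1}|\xi(t)|_1.
\end{equation}
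For $s\le t$, Duhamel's formula reads
\begin{equation}\label{eq:Duh}
\xi_i(t)=D\phi_Z^{t,s}(z_i(s))\,\xi_i(s)+\int_s^tD\phi_Z^{t,\tau}(z_i(\tau))\big(0,F(\tau,x_i(\tau))\big)\,d\tau.
\end{equation}
We denote the total size of the first term by
\[\Gamma^{t,s}:=\sum_{i=1}^N\big|D\phi_Z^{t,s}(z_i(s))\,\xi_i(s)\big|.\]

\begin{prop}\label{prop:cycle}
If $\kappa$ is small enough, independently of $k$, then for every good $Z$ and every integer $0\le s\le T-u$,
\[\sup_{s\le t\le s+u}e^{-at}|\xi(t)|_1\,\le\,C\sum_{t=s}^{s+u}e^{-at}\,\Gamma^{t,s}.\]
\end{prop}

\begin{proof}
Inserting~\eqref{eq:Duh} in~\eqref{eq:F}, we get
\[F(t)=b_0(t)+\int_s^tR_N(t,\tau)F(\tau)\,d\tau,\qquad\|b_0(t)\|\le CN^{-1}\Gamma^{t,s},\]
where, with $X_Z^{t,\tau}$ the position component of $\phi_Z^{t,\tau}$,
\[R_N(t,\tau)F(y):=\int_\Xd F(x)\cdot\nabla_v\big[K(y-X_Z^{t,\tau}(z))\big]\,\mu_Z(\tau,dz).\]
Fix $t\in[s,s+u]$, and choose $\rho\in\Mc$ with $\dBL(\mu_Z(t),f_\rho)\le\kappa$. We claim that, in operator norm on $C^1$, for $s\le\tau\le t'\le t$,
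\begin{equation}\label{eq:RNR}
\|R_N(t',\tau)-R_\rho(t'-\tau)\|\,\le\,C\min\big(e^{a_0(t-\tau)},\kappa e^{C(t-\tau)}\big).
\end{equation}
The first bound follows from~\eqref{eq:G3} and the boundedness of $R_\rho$. For the second one, \eqref{eq:Dob} and Gr\"onwall's inequality show that $\phi_Z^{t',\tau}$ and $\phi_\rho^{t'-\tau}$ differ by at most $C\kappa e^{C(t-\tau)}$ in $C^1$. Once the first flow is replaced by the second, the integrand and its gradient in $y$ have bounded-Lipschitz norm in $z$ at most $Ce^{C(t-\tau)}\|F\|$. By~\eqref{eq:Dob}, we may then also replace $\mu_Z(\tau)$ by $f_\rho$. This proves~\eqref{eq:RNR}.

Apply Lemma~\ref{lem:lin} on $[s,t]$ with the source
\[b(t')=b_0(t')+\int_s^{t'}\big(R_N(t',\tau)-R_\rho(t'-\tau)\big)F(\tau)\,d\tau.\]
Write $\langle F\rangle:=\sup_{[s,s+u]}e^{-a\tau}\|F(\tau)\|$. Using~\eqref{eq:RNR}, we obtain
\[e^{-at}\|F(t)\|\,\le\,C\langle b_0\rangle+C\langle F\rangle\int_0^\infty(1+w^2)\,e^{-aw}\min\big(e^{a_0w},\kappa e^{Cw}\big)\,dw.\]
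As $a>a_0$, the integral tends to $0$ with $\kappa$ by dominated convergence. The constants do not depend on $t$, $\rho$ or $\kappa$, so for small $\kappa$ we deduce $\langle F\rangle\le C\langle b_0\rangle$.

Returning to~\eqref{eq:Duh} and using~\eqref{eq:G3} again, we find
\[e^{-at}|\xi(t)|_1\,\le\,e^{-at}\Gamma^{t,s}+CN\langle F\rangle\,\le\,C\sup_{s\le\tau\le s+u}e^{-a\tau}\Gamma^{\tau,s}.\]
Since $\Gamma^{\tau,s}\le e^L\Gamma^{\lfloor\tau\rfloor,s}$, the conclusion follows.
\end{proof}

From now on, $\kappa$ is fixed as in this proposition.

\section{Growth of curves in phase space}
We now prove Theorems~\ref{th:log} and~\ref{th:main}. We need curves of initial data that move few particles and preserve both ensembles. Let $(\mathbf e_p)_{1\le p\le2dN}$ be the coordinate basis of phase space, and consider the vector fields
\[V_{pq}:=N^{-1}\big((\partial_pH_N)\,\mathbf e_q-(\partial_qH_N)\,\mathbf e_p\big).\]
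Each of them is divergence-free and preserves $H_N$. Its flow $\Theta_{pq}^\sigma$ is thus global and preserves $\Pp_N$, and it moves at most two particles.

Fix $p,q$. For $0\le\sigma\le1$, we set
\[\gamma(\sigma):=\Theta_{pq}^\sigma(Z),\qquad\xi(t,\sigma):=\partial_\sigma\Phi^t(\gamma(\sigma)),\qquad\Lc(t):=\int_0^1|\xi(t,\sigma)|_1\,d\sigma.\]
We denote by $z_i(t,\sigma)$ the trajectories that start from $\gamma(\sigma)$.

\begin{prop}\label{prop:main}
W.o.p., uniformly in $p,q$, we have $\sum_{t=0}^Te^{-at}\Lc(t)\le N$.
\end{prop}

\begin{proof}
Let $\e=\frac1{8k}$. Choose $r\ge r_0$ large enough for Lemma~\ref{lem:sample}, and such that $e^{2LT/r}\le N^{\e/2}$.

If $Z\in\Vc$, conservation of energy bounds all velocities along $\gamma$ by $C\sqrt N\log N$. It follows that $[\gamma]_{r,[0,1]}\le1$ and $\Lc(0)\le1$. Each $\gamma(\sigma)$ has law $\Pp_N$. Applying Lemma~\ref{lem:good} for $\sigma$ in a grid of mesh $N^{-B}$, we see that w.o.p.\ the whole curve consists of good configurations. We work on this event, intersected with the event that $Z$ satisfies~\eqref{eq:sample}. The rest of the argument is deterministic. Set
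\[G(s):=1+\sup_{0\le\tau\le s}e^{-a\tau}\Lc(\tau),\]
and fix $s\in\{0,u,\ldots,T-u\}$ and an integer $t\in[s,s+u]$. We split the proof into four steps.

\medskip\noindent
{\bf Step~1:} Proof that $[0,1]$ can be cut into at most $N^\e e^{as}G(s)$ intervals $J$ such that
\begin{equation}\label{eq:pieces}
\int_J|\xi(s,\sigma)|_1\,d\sigma\le1,\qquad[\Phi^\tau\circ\gamma]_{r,J}\le1\quad\text{for all $0\le\tau\le s$}.
\end{equation}

Let $\delta$ be given by Lemma~\ref{lem:Yomdin} for the flow $\Phi^t$ and the norm $|\cdot|_\infty$. It does not depend on $N$. The measure $\sum_{\tau=0}^s|\xi(\tau,\sigma)|_1\,d\sigma$ has total mass at most $(T+1)e^{as}G(s)$. Cut $[0,1]$ into at most $C_r(T+1)e^{as}G(s)$ intervals of mass at most $\delta e^{-L}$. At every real time $\tau\le s$, the image of each interval has length at most $\delta$ for $|\cdot|_1$, and hence diameter at most $\delta$ for $|\cdot|_\infty$. Lemma~\ref{lem:Yomdin} covers each of them by $2\delta^{-1}N^{\e/2}$ subintervals that satisfy~\eqref{eq:pieces}. These properties pass to subintervals, so overlaps can be removed.

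\medskip\noindent
{\bf Step~2:} Freezing the field during the cycle.

Let $J$ be one of these intervals, and let $Y$ be the value of $\gamma$ at its left endpoint. By~\eqref{eq:pieces}, for $\sigma\in J$ and $\tau\in[s,s+u]$, we have $|\Phi^\tau(\gamma(\sigma))-\Phi^\tau(Y)|_1\le e^{Lu}$. Therefore,
\begin{equation}\label{eq:freeze}
\|E_{\gamma(\sigma)}(\tau)-E_Y(\tau)\|_{C^1}\le CN^{-1}e^{Lu}.
\end{equation}
By Gr\"onwall's inequality and~\eqref{eq:uT}, this implies
\[\sup_{z\in\Xd}\|D\phi_{\gamma(\sigma)}^{t,s}(z)-D\phi_Y^{t,s}(z)\|\le CN^{-1}e^{3Lu}\le1.\]
Let $\ell_i$ be the length of the curve $J\ni\sigma\mapsto\phi_Y^{t,s}(z_i(s,\sigma))$. Let $\Gamma^{t,s}(\sigma)$ be the quantity in Proposition~\ref{prop:cycle} for the configuration $\gamma(\sigma)$ and the vector $\xi(\cdot,\sigma)$. Using the first bound in~\eqref{eq:pieces}, we get
\begin{equation}\label{eq:GammaJ}
\int_J\Gamma^{t,s}(\sigma)\,d\sigma\,\le\,1+\sum_{i=1}^N\ell_i.
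\end{equation}
The second bound in~\eqref{eq:pieces} gives $[z_i(s,\cdot)]_{r,J}\le1$ for every $i$, and $E_Y$ is $\eta$-steady. Hence~\eqref{eq:length} yields
\begin{equation}\label{eq:cap}
\ell_i\,\le\,\Lambda:=C_1e^{a_0(t-s)}\qquad\text{for all $i$}.
\end{equation}
This bound holds for every particle, however sensitive its trajectory may be.

\medskip\noindent
{\bf Step~3:} Proof that
\begin{equation}\label{eq:old}
\int_0^1\Gamma^{t,s}(\sigma)\,d\sigma\,\le\,N^{3\e}e^{at}G(s).
\end{equation}

Let $\ell_J$ be the function~\eqref{eq:ell} associated with the restriction of $\gamma$ to $J$, rescaled to $[0,1]$. By~\eqref{eq:G1} and~\eqref{eq:pieces}, it belongs to $\Hc_r$. For all but at most two indices $i$, the initial datum $z_i(0,\sigma)=z_i$ does not depend on $\sigma$, and then $\ell_i=\ell_J(z_i)$. In view of~\eqref{eq:cap}, the sampling estimate~\eqref{eq:sample} with $\tau=0$ gives
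\begin{equation}\label{eq:sumell}
\sum_{i=1}^N\ell_i\,\le\,CN\int\ell_J\,dm+CN^\e e^{a(t-s)}.
\end{equation}

To estimate the integral, let $\tilde E_\sigma$ be the field that equals $E_{\gamma(\sigma)}$ on $[0,s]$ and $E_Y$ on $(s,t]$, and let $\tilde\phi_\sigma$ be its flow. As $E_{\gamma(\sigma)}$ is $\frac\eta2$-steady, \eqref{eq:freeze} shows that $\tilde E_\sigma$ is $\eta$-steady. Its derivative in $\sigma$ vanishes after time $s$, and before time $s$ it is given by~\eqref{eq:F}. By Duhamel's formula,
\[|\partial_\sigma\tilde\phi_\sigma^{t,0}(z)|\,\le\,CN^{-1}\int_0^s\big\|D\tilde\phi_\sigma^{t,\tau}(\tilde\phi_\sigma^{\tau,0}(z))\big\|\,|\xi(\tau,\sigma)|_1\,d\tau.\]
Integrating in $z$ and $\sigma$ and using~\eqref{eq:moment}, we find
\[N\int\ell_J\,dm\,\le\,CT^d\int_0^se^{a(t-\tau)}\int_J|\xi(\tau,\sigma)|_1\,d\sigma\,d\tau.\]
Insert this in~\eqref{eq:sumell} and~\eqref{eq:GammaJ}, and sum over the intervals of Step~1. We obtain
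\[\int_0^1\Gamma^{t,s}(\sigma)\,d\sigma\,\le\,CT^d\int_0^se^{a(t-\tau)}\Lc(\tau)\,d\tau+CN^{2\e}e^{at}G(s)\,\le\,C(T^{d+1}+N^{2\e})\,e^{at}G(s),\]
and~\eqref{eq:old} follows.

\medskip\noindent
{\bf Step~4:} Conclusion.

Apply Proposition~\ref{prop:cycle} to each $\gamma(\sigma)$, integrate in $\sigma$, and use~\eqref{eq:old}. This gives
\[G(s+u)\,\le\,G(s)+C(u+1)N^{3\e}G(s)\,\le\,N^{4\e}G(s).\]
Since $G(0)\le2$, after $k$ cycles we have $G(T)\le2N^{4k\e}=2N^{1/2}$. The claim follows as $T\le k\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
Set $\Xi_{pq}(Z):=\sum_{t=0}^Te^{-at}|D\Phi^t(Z)V_{pq}(Z)|_1$. Proposition~\ref{prop:main} states that w.o.p.\ $\int_0^1\Xi_{pq}(\Theta_{pq}^\sigma(Z))\,d\sigma\le N$. Use the invariance of $\Pp_N$ under $\Theta_{pq}^\sigma$, and Markov's inequality in $\sigma$ on this event. We get
\[\Pp_N\big[\Xi_{pq}>N^{A+3}\big]=\E\Big[\big|\{\sigma\in[0,1]:\Xi_{pq}(\Theta_{pq}^\sigma(Z))>N^{A+3}\}\big|\Big]\le2N^{-A-2}.\]
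With probability at least $1-CN^{-A}$, the configuration $Z$ is therefore good and $\Xi_{pq}\le N^{A+3}$ for all $p,q$. On this event, there is a velocity coordinate $p$ with $|\partial_pH_N|\ge C^{-1}$. Every $\xi\in\ker dH_N$, with coordinates $\xi^q$, satisfies
\[(\partial_pH_N)\,\xi=N\sum_q\xi^qV_{pq}.\]
Hence $|D\Phi^t\xi|_1\le CN^{A+4}e^{at}|\xi|_1$ for all integers $t\le T$. Real times cost a further factor $e^L$, and for large $N$ the constants are absorbed in one power of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The subspaces $\ker dH_N$ are invariant under $D\Phi^t$. Let $\lambda_N'$ be the largest exponent of the restricted cocycle. If $\lambda_N(Z)>0$, Oseledets' theorem provides a vector $\xi$ with exponent $\lambda_N(Z)$ that decays as $t\downarrow-\infty$. The quantity $dH_N(D\Phi^t\xi)$ is constant in time, and $dH_N$ is bounded on the energy shell, so $\xi\in\ker dH_N$. Thus $\lambda_N=\lambda_N'$ almost surely on $\{\lambda_N>0\}$.

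Consider the invariant event $\Omega:=\{\lambda_N>h+\e\}$. Apply Theorem~\ref{th:log} with $a=h+\frac\e4$, with $k\ge4(A+5)/\e$, and at time $t=k\log N$. Using the subadditive ergodic theorem on $\Omega$, and the bound $\|D\Phi^t\|\le e^{Lt}$ on the exceptional event, we find
\[(h+\e)\,\Pp_N[\Omega]\,\le\,\frac1t\,\E\Big[\mathbf 1_\Omega\log\big\|D\Phi^t|_{\ker dH_N}\big\|\Big]\,\le\,\Big(h+\frac\e2\Big)\Pp_N[\Omega]+C_{\e,A}N^{-A}.\]
This proves the probability bound. The bound on the mean follows since $\lambda_N\le L$.
\end{proof}

\section{Case of one-dimensional motion}
It remains to prove Corollary~\ref{cor:1d}, for which we must show that $h=0$. If $W$ is a sum of functions of one coordinate each, then so is $W\ast\rho$, and $\phi_\rho^t$ is a product of flows with one degree of freedom. Covering numbers multiply, so it suffices to treat $d=1$.

The potentials $U=W\ast\nu$, where $\nu$ ranges over all probability measures, form a compact set $\mathcal U\subset C^2(\T)$. We estimate the covering numbers for $\ddot x=-U'(x)$ uniformly over $\mathcal U$. By conservation of energy, there is $v_*\ge1$ such that $\frac12\le v(t)/v(0)\le2$ for all $t$ whenever $|v(0)|\ge v_*$. For $R$ large enough, every set of diameter at most $1$ is contained in $\{\frac12v^2+U(x)\le R\}$ or in one of the two regions $\{\pm v\ge v_*\}$. We treat the two cases in turn.

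\medskip\noindent
{\bf Case~1:} Bounded energies.

Consider the continuous flow on the compact metric space
\[\big\{(U,x,v):U\in\mathcal U,\ \tfrac12v^2+U(x)\le R\big\}\]
that fixes $U$ and moves $(x,v)$ according to $\ddot x=-U'(x)$. If the velocity vanishes twice along an orbit, then the orbit is stationary or periodic. Otherwise the lifted position is eventually monotone. It then either winds around the circle, in which case the orbit is periodic, or converges, in which case the orbit tends to an equilibrium.

By Poincar\'e recurrence, every ergodic invariant measure is thus carried by an equilibrium or by a periodic orbit, and has zero entropy. By the variational principle~\cite{Walters}, the flow has zero topological entropy. Restricting covers to each fiber $\{U\}\times\Xd$, we get a subexponential bound on the covering numbers, uniformly in $U$, for every $\delta>0$.

\medskip\noindent
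{\bf Case~2:} Large velocities.

If $|v(0)|\ge v_*$, the variational equation $\ddot\zeta=-U''(x(t))\zeta$ has the two solutions
\[\zeta_1(t)=\frac{v(t)}{v(0)},\qquad\zeta_2(t)=v(0)v(t)\int_0^t\frac{ds}{v(s)^2}.\]
They satisfy $\zeta_1(0)=\dot\zeta_2(0)=1$, $\zeta_2(0)=0$ and $|\dot\zeta_1(0)|\le C$. Both solutions and their derivatives are bounded by $C(1+t)$. The flow at time $t$ is therefore $C(1+t)$-Lipschitz on each of the regions $\{\pm v\ge v_*\}$, and the covering numbers are at most $C(1+t)^2\delta^{-2}$.

\medskip
Together, the two cases give $h=0$. Since $0\le\lambda_N\le L$, Theorem~\ref{th:main} then yields $\lambda_N\to0$ in probability and in mean. For the HMF model we have $\min\Wc=0$, so every energy $\en>0$ is covered.\qed

\end{document}
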